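\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}

\begin{document}
\title[Quantum Boltzmann equation]{A short proof of global well-posedness for the quantum Boltzmann equation for bosons with inverse power law potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.-L. Zhou's theorem on global solutions near equilibrium of the non-cutoff quantum Boltzmann equation for bosons on the torus. After one symmetrization, the linear, quadratic and cubic collision terms all obey a single Cauchy--Schwarz estimate. The only collision estimate we take from the literature is the coercivity of the classical linearized operator. The proof covers every temperature above the critical one.
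\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nordheim \cite{N} and Uehling--Uhlenbeck \cite{UU} modified Boltzmann's collision integral to account for quantum statistics. For bosons on $\T^3=\R^3/\mathbb Z^3$, with the Planck constant scaled to one, their equation reads
\begin{equation}\label{eq}
\pa_tF+v\cdot\nabla_xF=\int_{\mathbb S^2\times\R^3}B\,\big\{F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big\}\dd\sigma\dd v_* .
\end{equation}
As usual, $F_*,F',F'_*$ are the values of $F$ at $v_*$ and at
\[
v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad v'_*=v+v_*-v'.
\]
With $\theta$ the angle between $v-v_*$ and $\sigma$, and $C_B>0$, the kernel is
\begin{equation}\label{kernel}
\begin{gathered}
B=C_B|v-v_*|^\gamma\big(\sin^{-1-s}\tfrac\theta2+\cos^{-1-s}\tfrac\theta2\big)^2\,1_{0\le\theta\le\pi/2},\\
-3<\gamma<0<s<1,\qquad \kappa:=\gamma+2s\le0 .
\end{gathered}
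\end{equation}
The weak-coupling limit for the potential $|x|^{-p}$, $1<p<2$, corresponds to $s=2-p$ and $\kappa=-1$.

\subsection{Existing results}
In the spatially homogeneous case, Escobedo--Vel\'azquez \cite{EV} proved that solutions can blow up in finite time. Li--Lu \cite{LL} constructed global anisotropic solutions at high temperature. For inhomogeneous data near equilibrium and kernels with angular cutoff, see Ouyang--Wu \cite{OW} and, in the relativistic setting, Bae--Jang--Yun \cite{BJY}. For the classical equation without cutoff, the perturbative theory is due to Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY}.

The kernel \eqref{kernel} was treated by Zhou \cite{Z}, who proved global well-posedness at high temperature. His proof splits the quantum terms into many pieces and compares them with the classical bilinear operator. It then combines weight commutators, a thirteen-moment system, a local theory and a continuation argument. We know of no other proof. Ours uses none of the lemmas of \cite{Z}.

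\subsection{Perturbation around equilibrium and main result}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $0<\rho<(2\pi)^{3/2}$. This range of $\rho$ describes the temperatures above the critical one, and small $\rho$ means high temperature. Write
\[
F=\mathcal M+\mathcal Nf,\qquad \mathcal M=\frac{\rho\mu}{1-\rho\mu},\qquad \mathcal N=\frac{\rho^{1/2}\mu^{1/2}}{1-\rho\mu}.
\]
As in \cite{Z}, $\mathcal M$ is the equilibrium with the mass, momentum and energy of the initial datum:
\begin{equation}\label{cons}
\int_{\T^3\times\R^3}(1,v,|v|^2)\,\mathcal Nf_0\dd x\dd v=0 .
\end{equation}
Dissipation is measured by the norm called $\cL^s_{\gamma/2}$ in \cite{Z}:
\[
|h|_\cL^2=|\jb v^s\psi|_{L^2}^2+|\psi|_{H^s}^2+|(1-\Delta_{\mathbb S^2})^{s/2}\psi|_{L^2}^2,\qquad \psi=\jb v^{\gamma/2}h .
\]
Let $\|\cdot\|$ and $\|\cdot\|_\cL$ be the norms of $L^2(\T^3\times\R^3)$ and $L^2_x\cL$, and let $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$. Fix exponents $l_{j,k}\ge0$, $j+k\le N$, with
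\begin{equation}\label{weights}
l_{j,k}+|\kappa|\le l_{j+1,k-1}\quad(k\ge1),\qquad l_{j,0}\le l_{0,j-1}\quad(j\ge1),
\end{equation}
and set
\[
\mathcal E_N(f)=\sum_{|\alpha|+|\beta|\le N}\|\jb v^{l_{|\alpha|,|\beta|}}\pa^\alpha_\beta f\|^2,\qquad
\mathcal D_N(f)=\sum_{|\alpha|+|\beta|\le N}\|\jb v^{l_{|\alpha|,|\beta|}}\pa^\alpha_\beta f\|_\cL^2 .
\]

\begin{thm}\label{main}
Let $N\ge8$ and $0<\rho_*<(2\pi)^{3/2}$. There are $\delta_*,C>0$, depending only on $B,N,l_{0,0},\rho_*$, with the following property. Suppose that $0<\rho\le\rho_*$, that \eqref{cons} holds, and that
\[
\mathcal M+\mathcal Nf_0\ge0,\qquad \mathcal E_N(f_0)\le\delta_*\rho^{9}.
\]
Then \eqref{eq} has a global classical solution $F=\mathcal M+\mathcal Nf\ge0$ with $f(0)=f_0$ and
\begin{equation}\label{mainest}
\sup_{t\ge0}\mathcal E_N(f(t))+\rho\int_0^\infty\mathcal D_N(f(t))\dd t\le C\rho^{-2N}\mathcal E_N(f_0).
\end{equation}
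It is the only distributional solution with this datum for which $f\in L^\infty_{\rm loc}([0,\infty);H^N(\T^3\times\R^3))$.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{Z}, where $N\ge9$, $\rho_*$ is small, and $\mathcal E_N(f_0)\le\delta_*\rho^{2N+1}$. Condition \eqref{cons} is a standing assumption there. It is necessary, because these moments are conserved and the integral in \eqref{mainest} is finite.
\end{rmk}

\subsection{Strategy of proof}
We keep the collision integrand in one piece. Its weak form is a product of two differences, and we bound both by a two-point H\"older norm $[\,\cdot\,]$. This norm is submultiplicative, so coefficients, weights and the cubic factor cost no extra work. All upper bounds then follow from one quadratic inequality, Lemma \ref{key}. We need neither the cancellation lemma nor any known upper bound for the classical bilinear operator.

Coercivity follows from the classical case by a pointwise comparison. Weights are handled with the collision invariant $1+\varepsilon^2|v|^2+\varepsilon^2|v_*|^2$. The hydrodynamic part is controlled by the identity $[\nabla_x\cdot\nabla_v,\,v\cdot\nabla_x]=\Delta_x$. A single contraction on $[0,\infty)$ produces the solution, and a barrier shows afterwards that it is non-negative.

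Several ingredients are borrowed. Estimating collision integrals by Cauchy--Schwarz against squared differences is a basic device of \cite{AMUXY}. Lemma \ref{key} is a variant of upper bounds in \cite{AMUXY,He,HZ}; its proof uses the regular change of variables of \cite{ADVW} and, like \cite{He}, separates radial from angular increments. Our interaction functional is a compensating function in the sense of Kawashima \cite{K}, obtained by projecting the cross term of Mouhot--Neumann \cite{MN} and Villani \cite{V}. Weight hierarchies like \eqref{weights} go back to Guo \cite{G}, and attaching a power of $\rho$ to each velocity derivative comes from \cite{Z}. First-contact arguments for non-cutoff kernels appear in Silvestre \cite{S}.

\subsection{Notations}
Single bars and $\jb{\cdot,\cdot}$ refer to the variable $v$; double bars and $(\cdot,\cdot)$ refer to $(x,v)$. The dual norm of $\|\cdot\|_\cL$ is $\|\cdot\|_{\cL'}$. The Schwartz class on $\R^3$ or $\T^3\times\R^3$ is $\cS$. We put $T=v\cdot\nabla_x$ and $q=(1-\rho\mu)^{-1}\ge1$. All derivatives of $q^{\pm1}$ are bounded uniformly for $\rho\le\rho_*$, and implied constants are independent of $\rho$ unless we say otherwise.

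For a function $\Phi$ of the four velocities, let
\[
\Phi^\dagger(v,v_*,v',v'_*)=\Phi(v',v'_*,v,v_*),\qquad \D\Phi=\Phi^\dagger-\Phi .
\]
The measure $B\dd V=B\dd\sigma\dd v_*\dd v$ is invariant under $\dagger$ and under the \emph{swap} $(v,v')\leftrightarrow(v_*,v'_*)$. We write $R=|v-v_*|$ and $y=|v-v'|=R\sin\frac\theta2$. If $\varphi$ is the azimuth of $\sigma$, then $B\dd\sigma\sim R^\gamma\theta^{-1-2s}\dd\theta\dd\varphi$.

Three elementary facts will be used throughout:
\begin{gather}
j+k<j'+k'\ \Longrightarrow\ l_{j,k}\ge l_{j',k'},\label{mono}\\
|\jb v^{\kappa/2}h|_{L^2}\le|h|_\cL\lesssim|h|_{H^1},\label{H1}\\
|mh|_\cL\lesssim|h|_\cL\quad\text{for $m$ radial, bounded and Lipschitz}.\label{mult}
\end{gather}
The first follows from \eqref{weights}. For the second, note that on spherical harmonics of degree $\ell$ we have $\jb v^\gamma(1+\ell(\ell+1))^s\le1+\ell(\ell+1)|v|^{-2}$, since $\kappa\le0$. For the third, $m$ is bounded on $H^s$ and commutes with $\Delta_{\mathbb S^2}$.

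\subsection{Plan of the article}
Section \ref{pre} rewrites the equation and proves the quadratic inequality. Sections \ref{lin} and \ref{multi} give the lower and upper bounds on the collision terms. Section \ref{glob} proves Theorem \ref{main}. The appendix contains two routine justifications.

\section{Preliminary formulas}\label{pre}

\subsection{Collision forms}
For $w\in\cS(\R^3)$ define
\[
\cC_w(a,b,c)=\int Bw_*\,\D\big(a_*b\,(c'+c'_*)\big)\dd\sigma\dd v_*,\qquad \cC=\cC_{\mu^{1/2}} .
\]
Singular integrals are understood as limits of integrals over $\theta>\theta_0$. The next lemma is proved in the appendix.

\begin{lem}\label{point}
If $a,b,c\in C_b^2(\R^3)$, then $\cC_w(a,b,c)$ is continuous, $|\cC_w(a,b,c)|_{L^\infty}\lesssim|a|_{C^2}|b|_{C^2}|c|_{C^2}$, and
\begin{equation}\label{weak}
\jb{\cC_w(a,b,c),\phi}=-\frac12\int\D\big(a_*b\,(c'+c'_*)\big)\,\D(w_*\phi)\,B\dd V\qquad(\phi\in\cS).
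\end{equation}
If $a,b,c\in C_b^3$, then $\pa_{v_j}$ acts on $\cC_w(a,b,c)$ by the Leibniz rule in $w,a,b,c$.
\end{lem}

Put $g=\rho^{-1/2}f$ and $u=q(\mu^{1/2}+g)$, so that $F=\rho\mu^{1/2}u$. The quartic terms in \eqref{eq} cancel, leaving $\D(FF_*(1+F'+F'_*))$. Since $\mu\mu_*=\mu'\mu'_*$, equation \eqref{eq} becomes
\begin{equation}\label{equ}
(\pa_t+T)u=\rho\,\mathcal G(u),\qquad \mathcal G(u)=\cC\big(u,u,\tfrac12+\rho\mu^{1/2}u\big).
\end{equation}
As $\mathcal M$ is an equilibrium, we can expand $q^{-1}\mathcal G(u)=-Lg+\Gamma(g)$, where $L$ is linear and $\Gamma$ collects the quadratic and cubic terms. Thus
\begin{equation}\label{eqg}
(\pa_t+T+\rho L)g=\rho\,\Gamma(g).
\end{equation}

A \emph{collision form of degree $d\in\{1,2,3\}$} is an expression
\[
\cK(g_1,\dots,g_d)=m_0\,\cC_w(a,b,c)
\]
in which $d$ of the three slots contain $m_1g_1,\dots,m_dg_d$ and the others contain fixed functions of $v$. We require $w$, and any fixed function in the first two slots, to lie in $\cS$. The $m_j$, and a fixed function in the third slot, must lie in $C_b^\infty(\R^3)$.

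Then $L$ is a sum of forms of degree $1$, and $\Gamma$ is a sum of forms of degrees $2$ and $3$, with coefficients bounded uniformly in $\rho$. By Lemma \ref{point}, $\pa^\alpha_\beta\cK(g_1,\dots,g_d)$ is a finite sum of forms
\begin{equation}\label{leib}
\widetilde\cK(\pa^{\alpha_1}_{\beta_1}g_1,\dots,\pa^{\alpha_d}_{\beta_d}g_d),\qquad \textstyle\sum\alpha_j=\alpha,\quad\sum\beta_j\le\beta .
\end{equation}
Likewise $[\pa_\beta,L]g$ is a sum of forms of degree $1$ applied to $\pa_{\beta'}g$, $\beta'<\beta$.

\subsection{A two-point norm}
Fix $r\in(s,1)$ and define
\[
\zeta=\min\{1,y\}^r,\qquad \dd\nu=\zeta^2B\dd V,\qquad [\Phi]=|\Phi|+|\Phi^\dagger|+\zeta^{-1}|\D\Phi| .
\]
Since $\D(\Phi\Psi)=\Phi^\dagger\D\Psi+\Psi\D\Phi$, we have
\begin{equation}\label{alg}
|\D\Phi|\le\zeta[\Phi],\qquad[\Phi^\dagger]=[\Phi],\qquad[\Phi\Psi]\le[\Phi][\Psi].
\end{equation}
For a function $h$ of one velocity, $[h]$ involves $h(v),h(v')$, and $[h_*]$ involves $h(v_*),h(v'_*)$. Both are $\lesssim|h|_{C^r}$. Let
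\[
\lambda_*=\min\{\jb{v_*},\jb{v'_*}\},\qquad\Lambda=\min\{\jb v,\jb{v'},\lambda_*\}.
\]
Treating the cases $y\le1$ and $y>1$ separately, we see that for every $K\ge 0$
\begin{equation}\label{amp}
|e|+|\nabla e|\le\jb{v_*}^{-K}\ \Longrightarrow\ [e]\lesssim\lambda_*^{-K}\qquad\text{for }e=e(v,v_*).
\end{equation}
In the same way $[W^{\pm1}]\lesssim W^{\pm1}+(W')^{\pm1}$ for $W=\jb{\varepsilon v}^l$, where $l\ge0$ and $0<\varepsilon\le1$. Because $\theta\le\pi/2$, we have $y\le|v-v'_*|\le|v-v_*|$. Hence $|v'|\le2|v|+\lambda_*$, and the same holds with $v$ and $v'$ exchanged. Therefore
\begin{equation}\label{WW}
[W][W^{-1}]\lesssim\lambda_*^{\,l}.
\end{equation}

\begin{lem}\label{key}
For $\omega\ge0$,
\[
\int\omega_*\Lambda^{-5}[h]^2\dd\nu\lesssim\big(|\omega|_{L^1}+|\omega|_{L^\infty}\big)|h|_\cL^2 .
\]
In particular,
\begin{equation}\label{two}
\int\lambda_*^{-9}[h]^2\dd\nu\lesssim|h|_\cL^2,\qquad
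\int\lambda_*^{-9}(H+H')^2[h_*]^2\dd\nu\lesssim\big(|H|_{L^2}^2+|H|_{L^\infty}^2\big)|h|_\cL^2 .
\end{equation}
\end{lem}

\begin{proof}
The first bound in \eqref{two} follows from the main one by $\lambda_*^{-9}\le(\jb{v_*}^{-4}+\jb{v'_*}^{-4})\Lambda^{-5}$ and the symmetry $\dagger$. The second follows by $\dagger$ and the swap, with $\omega=H^2$.

For the main bound, assume $|\omega|_{L^1}+|\omega|_{L^\infty}\le1$. Let $z(\tau)$, $0\le\tau\le\theta$, be the velocity $v'$ corresponding to the angle $\tau$ and the same azimuth. This is an arc from $v$ to $v'$.

\emph{Step 1: a change of variables.} We claim that for $\Psi\ge0$ and $0\le t\le1$,
\begin{equation}\label{cov}
\int\omega_*\Lambda^{-3}\,\Psi(z(t\theta),y)\,B\dd V\lesssim\int_{\R^3}\int_0^\infty\jb z^\kappa\,\Psi(z,y)\,\frac{\dd y}{y^{1+2s}}\dd z .
\end{equation}
The point $z=z(t\theta)$ and the four velocities lie on a sphere of diameter $R$. So $|z-v_*|\le R$ and $\jb z\lesssim\Lambda\jb R$. As $-3<\kappa\le0$, this gives
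\[
\Lambda^{-3}B\dd\sigma\sim\Lambda^{-3}R^\kappa y^{-2s}\frac{\dd\theta}\theta\dd\varphi\lesssim(1+|z-v_*|^\kappa)\jb z^\kappa y^{-2s}\frac{\dd\theta}\theta\dd\varphi .
\]
Fix $v_*$ and $\theta$. The vector $z-v_*$ has length $R\cos\frac{t\theta}2$ and makes the angle $\frac{t\theta}2$ with $v-v_*$. By rotation invariance, the image of $\dd v\dd\varphi$ is $2\pi\cos^{-3}\frac{t\theta}2\dd z$.

Next fix $v_*$ and $z$. Then $y=|z-v_*|\sin\frac\theta2/\cos\frac{t\theta}2$ increases with $\theta$, and $\dd\theta/\theta\lesssim\dd y/y$. Finally, $\int\omega_*(1+|z-v_*|^\kappa)\dd v_*\lesssim1$. This proves \eqref{cov}.

\emph{Step 2: terms without a difference.} Since $r>s$, \eqref{cov} with $t=0$ and $t=1$ gives
\[
\int\omega_*\Lambda^{-3}\zeta^2(h^2+h'^2)B\dd V\lesssim|\jb v^{\kappa/2}h|_{L^2}^2 .
\]
Let $\psi=\jb v^{\gamma/2}h$. For $y\le1$ we have $|h'-h|\lesssim\jb v^{-\gamma/2}|\psi'-\psi|+\zeta|h|$, and for $y>1$ we have $\zeta=1$. So it remains to bound
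\[
I=\int_{y\le1}\omega_*\Lambda^{-5}\jb v^{-\gamma}(\psi'-\psi)^2B\dd V .
\]

\emph{Step 3: the difference.} Let $y\le1$, $z=z(\tau)$ and $z_*=v+v_*-z$. Then $\jb z\sim\jb v$ and $\min\{|z|,|z_*|\}\lesssim\Lambda$. The tangent $\dot z$ has length $R/2$ and is orthogonal to $z-z_*$. Hence $|z\cdot\dot z|=|z_*\cdot\dot z|\lesssim R\Lambda$. For smooth $\phi$ put $X\phi=(\nabla\phi,\,z\times\nabla\phi)$. The identity
\[
\jb z^2\dot z\cdot\nabla\phi=\dot z\cdot\nabla\phi+(z\cdot\dot z)(z\cdot\nabla\phi)+(z\times\dot z)\cdot(z\times\nabla\phi)
\]
yields $|\dot z\cdot\nabla\phi|\lesssim R\Lambda\jb v^{-1}|X\phi|$. Integrating along the arc,
\begin{equation}\label{arc}
(\phi'-\phi)^2\lesssim\Lambda^2\frac{y^2}{\jb v^2}\int_0^1|X\phi|^2(z(t\theta))\dd t .
\end{equation}

Let $A=(-\Delta-\Delta_{\mathbb S^2})^{1/2}$, so that $|A\phi|_{L^2}=|X\phi|_{L^2}$. In Fourier variables, $A$ multiplies the spherical harmonics of degree $\ell$ by $(|\xi|^2+\ell(\ell+1))^{1/2}$. Hence $|\jb A^s\psi|_{L^2}\le|h|_\cL$.

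For $j\ge0$, consider the part of $\{y\le1\}$ where $2^{-j-1}<y/\jb v\le2^{-j}$. There we write $\psi=\psi_j+(\psi-\psi_j)$ with $\psi_j=1_{A\le2^j}\psi$. We apply \eqref{arc} to $\psi_j$, and bound the difference of $\psi-\psi_j$ by its two endpoint values. On this set $y\gtrsim2^{-j}\jb z$ along the whole arc, and
\[
\jb z^{\kappa-\gamma}\int_{y\gtrsim2^{-j}\jb z}y^{-1-2s}\dd y\lesssim4^{js}.
\]
So \eqref{cov} gives
\[
I\lesssim\sum_{j\ge0}4^{js}\big(|\psi-\psi_j|_{L^2}^2+4^{-j}|A\psi_j|_{L^2}^2\big)\lesssim|\jb A^s\psi|_{L^2}^2 .
\]
The last step is the spectral theorem together with $\sum_j4^{js}\min\{1,4^{-j}a^2\}\lesssim\jb a^{2s}$.
\end{proof}

\section{Linear operator estimate}\label{lin}

With $G=F/(1+F)$, the integrand of \eqref{eq} is $(1+F)(1+F_*)(1+F')(1+F'_*)\,\D(GG_*)$. At $F=\mathcal M$ we have $1+F=q$ and $G=\rho\mu$, and the first variation of $G$ is $\rho\mu^{1/2}g/q$. Linearizing and using both symmetries, we get
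\begin{equation}\label{form}
\jb{Lg,h}=\frac14\int qq_*q'q'_*\,E(g/q)\,E(h/q)\,B\dd V,\qquad E(h)=\D(\mu_*^{1/2}h+\mu^{1/2}h_*).
\end{equation}
By \eqref{alg}, \eqref{amp} and \eqref{two},
\begin{equation}\label{De}
\int|\D(eh)|^2B\dd V\lesssim|h|_\cL^2\qquad\text{if }|e|+|\nabla e|\lesssim\jb{v_*}^{-5}.
\end{equation}
In particular, $|\jb{Lg,h}|\lesssim|g|_\cL|h|_\cL$.

Let $\PP$ be the orthogonal projection in $L^2(\R^3)$ onto $q\mu^{1/2}\operatorname{span}\{1,v,|v|^2\}$, and let $\PP_0$ be the same projection for $q=1$. The range of $\PP$ has an orthonormal basis which is bounded in $\cS$ uniformly for $0\le\rho\le\rho_*$. So $\PP$ is uniformly bounded on $\cL$. By \eqref{form}, $L\PP=\PP L=0$. By \eqref{weak} and the swap, $\mathcal G(u)$ is orthogonal to $\mu^{1/2}(1,v,|v|^2)$. Hence $\PP\Gamma(g)=0$.

\subsection{Coercivity estimate}
Here is what we quote from the classical theory. For $\gamma'\in\{\gamma,0\}$, let $L^c_{\gamma'}$ be the classical linearized operator with kernel $R^{\gamma'-\gamma}B$. Its form is \eqref{form} with this kernel and $q=1$. Set
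\[
\mathsf N_{\gamma'}(h)=\int\Big\{\mu_*(h'-h)^2+h_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big\}R^{\gamma'-\gamma}B\dd V .
\]

\begin{thm}[\cite{AMUXY,HZ}]\label{classical}
For $h\in\cS$ the following hold.
\begin{enumerate}
\item[(a)] $\mathsf N_{\gamma'}(h-\PP_0h)\lesssim\jb{L^c_{\gamma'}h,h}\lesssim\mathsf N_{\gamma'}(h)$.
\item[(b)] $|h|_{L^2}^2\lesssim\mathsf N_0(h)$ and $\mathsf N_0(\jb v^{\gamma/2}h)\sim\mathsf N_\gamma(h)$.
\item[(c)] $|\jb v^sh|_{L^2}^2+|h|_{H^s}^2+|(1-\Delta_{\mathbb S^2})^{s/2}h|_{L^2}^2\lesssim\jb{L^c_0h,h}+|h|_{L^2}^2$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are Theorem 1.1 and Propositions 2.2 and 2.4 of \cite{AMUXY}, valid for all $\gamma>-3$ and $0<s<1$. Part (c) is Theorem 1.1 of \cite{HZ} for Maxwellian molecules without cutoff. (That paper assumes $\gamma+2s>-1$, so we use it only with exponent $0$.) We follow the numbering of the arXiv versions.

\begin{prop}\label{coer}
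For $g\in\cS$ we have $\jb{Lg,g}\gtrsim|g-\PP g|_\cL^2$.
\end{prop}

\begin{proof}
Applying (c) to $\jb v^{\gamma/2}h$, and then (a) and (b), we get $|h|_\cL^2\lesssim\mathsf N_\gamma(h)$. Now let $h=g/q$. By $q\ge1$, (a) and \eqref{mult},
\[
\jb{Lg,g}\ge\jb{L^c_\gamma h,h}\gtrsim|h-\PP_0h|_\cL^2\gtrsim|g-q\PP_0h|_\cL^2 .
\]
Since $g-\PP g=(1-\PP)(g-q\PP_0h)$, the claim follows.
\end{proof}

\subsection{Weighted estimate}

\begin{prop}\label{wcoer}
There is $\varepsilon\in(0,1]$ such that, for $W=\jb{\varepsilon v}^l$ with $0\le l\le l_{0,0}$, for $|\beta|\le N$ and for $h\in\cS$,
\[
\jb{L\pa_\beta h,W^2\pa_\beta h}\ge c|W\pa_\beta h|_\cL^2-C|h|_\cL^2 .
\]
\end{prop}

\begin{proof}
Let $\psi=W\pa_\beta h$ and $\Omega=(1+\varepsilon^2|v|^2+\varepsilon^2|v_*|^2)^{l/2}$. Since $\Omega$ is invariant under $\dagger$ and the swap,
\[
\Omega^{\mp1}E(W^{\pm1}\psi/q)=E(\psi/q)+\D(e_\pm\psi/q)+(\text{the swap of the last term}),
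\]
where
\[
e_\pm=\mu_*^{1/2}\big\{(1+\varepsilon^2|v_*|^2\jb{\varepsilon v}^{-2})^{\mp l/2}-1\big\},\qquad|e_\pm|+|\nabla e_\pm|\lesssim\varepsilon^2\jb{v_*}^{-5}.
\]
Insert this into \eqref{form}; the factors $\Omega^{\mp1}$ cancel. By \eqref{De} and Proposition \ref{coer},
\[
\jb{L(W^{-1}\psi),W\psi}\ge\jb{L\psi,\psi}-C\varepsilon^2|\psi|_\cL^2\ge(2c-C\varepsilon^2)|\psi|_\cL^2-C|\PP\psi|_{L^2}^2,
\]
with $c,C$ independent of $\varepsilon$. Choose $C\varepsilon^2\le c$. Integration by parts gives $|\PP(W\pa_\beta h)|_{L^2}\lesssim|h|_\cL$.
\end{proof}

From now on $\varepsilon$ is fixed.

\section{Multilinear operator estimate}\label{multi}

\begin{prop}\label{master}
Let $\cK$ be a collision form of degree $d$, let $W=\jb{\varepsilon v}^l$ with $l\ge0$, and let $g_j\in H^6(\T^3\times\R^3)$. Put $W_j=W$ if $g_j$ occupies the second slot, and $W_j=1$ otherwise. Then, for each $i\in\{1,\dots,d\}$,
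\[
\|W\cK(g_1,\dots,g_d)\|_{\cL'}\lesssim\|W_ig_i\|_\cL\prod_{j\ne i}\|W_jg_j\|_{H^4}.
\]
The constant depends on an upper bound for $l$ and on finitely many seminorms of the coefficients.
\end{prop}

\begin{proof}
By \eqref{amp} and \eqref{WW}, $[w_*][W][W^{-1}]\lesssim\lambda_*^{-9}$. So \eqref{weak} and \eqref{alg} give
\[
|(W\cK,\phi)|\lesssim\int\lambda_*^{-9}\,[a_*]\,[Wb]\,\big([c]+[c_*]\big)\,[\phi]\dd\nu\dd x .
\]
By Cauchy--Schwarz and \eqref{two}, it suffices to bound $[a_*][Wb][c]$ and $[a_*][Wb][c_*]$ in $L^2(\lambda_*^{-9}\dd\nu\dd x)$. The coefficients $m_j$ drop out, because $[m_j]\lesssim1$.

In dimension six, $H^4\subset C^r$. So the bracket of a slot containing $g_j$, $j\ne i$, is $\lesssim\|W_jg_j\|_{H^4}$, and the bracket of a fixed slot is $\lesssim1$. If $g_i$ enters through an unstarred bracket, the first bound in \eqref{two} finishes the proof.

If $g_i$ enters through a starred bracket, it is not in the second slot. Let $H(v)$ be the $H^4$ norm of $Wb$ on $\T^3\times\{z:|z-v|<1\}$. Then $|H|_{L^2}+|H|_{L^\infty}\lesssim\|Wb\|_{H^4}$, and the local Sobolev embedding gives $[Wb]\lesssim H+H'$ for every $x$. Now the second bound in \eqref{two} applies.
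\end{proof}

By \eqref{H1}, $\|h\|\lesssim\|h\|_{\cL'}+\|\nabla_vh\|_{\cL'}$. Together with \eqref{leib} and Proposition \ref{master}, this shows that collision forms map $(H^N)^d$ continuously to $L^2$, and $\cS^d$ continuously to $\cS$.

We now introduce the working norms. For $|\alpha|+|\beta|\le N$ let
\[
W_{\alpha\beta}=\jb{\varepsilon v}^{l_{|\alpha|,|\beta|}},\qquad g_{\alpha\beta}=\rho^{|\beta|}W_{\alpha\beta}\pa^\alpha_\beta g,
\]
\[
\|g\|_X^2=\sum\|g_{\alpha\beta}\|^2,\qquad\|g\|_Y^2=\sum\|g_{\alpha\beta}\|_\cL^2,\qquad\|g\|_{Y'}^2=\sum\|g_{\alpha\beta}\|_{\cL'}^2 .
\]
By \eqref{mult},
\begin{equation}\label{equiv}
\rho^{2N}\mathcal E_N(g)\lesssim\|g\|_X^2\lesssim\mathcal E_N(g),\qquad\rho^{2N}\mathcal D_N(g)\lesssim\|g\|_Y^2,\qquad\rho^4\|g\|_{H^4}\lesssim\|g\|_X .
\end{equation}

\begin{prop}\label{nonlin}
For a collision form of degree $d$ and $g_j\in\cS$,
\[
\|\cK(g_1,\dots,g_d)\|_{Y'}\lesssim\sum_i\|g_i\|_Y\prod_{j\ne i}\big(\rho^{-4}\|g_j\|_X\big).
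\]
\end{prop}

\begin{proof}
Consider one term \eqref{leib}, and put $n=|\alpha|+|\beta|$ and $n_j=|\alpha_j|+|\beta_j|$. We apply Proposition \ref{master} with $W=W_{\alpha\beta}$, choosing $i$ as follows.

Suppose that every argument outside the second slot has $n_j\le N-4$. Then take $i$ in the second slot, or arbitrarily if that slot is fixed. Otherwise take $i$ outside the second slot with $n_i\ge N-3\ge5$. In that case $n_j+4<n$ for all $j\ne i$.

In both cases \eqref{mono} and \eqref{mult} give
\[
\rho^{|\beta_i|}\|W_i\pa^{\alpha_i}_{\beta_i}g_i\|_\cL\lesssim\|g_i\|_Y,\qquad
\rho^{|\beta_j|+4}\|W_j\pa^{\alpha_j}_{\beta_j}g_j\|_{H^4}\lesssim\|g_j\|_X\quad(j\ne i).
\]
Since $\rho^{|\beta|}\lesssim\prod_j\rho^{|\beta_j|}$, the claim follows.
\end{proof}

\section{A priori estimate and global well-posedness}\label{glob}

\subsection{A priori estimate of the linear equation}
Consider
\begin{equation}\label{linear}
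(\pa_t+T+\rho L)g=\rho S,\qquad g(0)=g_0 .
\end{equation}
The following qualitative fact is proved in the appendix.

\begin{lem}\label{solv}
If $g_0\in\cS$ and $S\in C([0,\infty);\cS)$, then \eqref{linear} has a solution $g\in C^1([0,\infty);\cS)$.
\end{lem}

Put $\|g\|_\XX=\sup_{t\ge0}\|g\|_X+\big(\rho\int_0^\infty\|g\|_Y^2\dd t\big)^{1/2}$.

\begin{prop}\label{apriori}
Let $g\in C^1([0,\infty);\cS)$ solve \eqref{linear}, with $\PP S=0$ and $\int\PP g_0\dd x=0$. Then
\[
\|g\|_\XX\le C_1\|g_0\|_X+C_1\Big(\rho\int_0^\infty\|S\|_{Y'}^2\dd t\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Write $g^\parallel=\PP g$, $g^\perp=g-\PP g$ and $\mathcal R=\|S\|_{Y'}\|g\|_Y$. The hypotheses give $\int g^\parallel\dd x=0$ for all $t$.

\emph{Step 1: space derivatives without weight.} By Proposition \ref{coer},
\begin{equation}\label{micro}
\frac{\dd}{\dd t}\|g\|^2+c\rho\|g^\perp\|_\cL^2\le2\rho\|S\|_{\cL'}\|g\|_\cL .
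\end{equation}
The operator $J=\nabla_x\cdot\nabla_v$ is symmetric, $T$ is antisymmetric, and $[J,T]=\Delta_x$. Hence
\[
2(Jh,Th)=-\|\nabla_xh\|^2\qquad(h\in\cS).
\]
Let $\Pi$ be the orthogonal projection in $L^2(\R^3)$ onto $q\mu^{1/2}$ times the polynomials of degree at most $3$. Set $\mathsf K=\Pi J\Pi$. Both $g^\parallel$ and $Tg^\parallel$ are fixed by $\Pi$, so
\[
2(\mathsf Kg^\parallel,Tg^\parallel)=-\|\nabla_xg^\parallel\|^2 .
\]
Moreover, $\mathsf Kh$ is a combination of finitely many Schwartz functions of $v$, with coefficients $\lesssim|\nabla_xh|_\cL$. Therefore
\begin{align}
-\frac{\dd}{\dd t}(\mathsf Kg,g)&=2(\mathsf Kg,Tg)+2\rho(\mathsf Kg,Lg^\perp-S)\notag\\
&\le-\|\nabla_xg^\parallel\|^2+C\|\nabla_xg\|_\cL\big(\|g^\perp\|_\cL+\|\nabla_xg^\perp\|_\cL+\|S\|_{\cL'}\big)\notag\\
&\le-\tfrac12\|\nabla_xg^\parallel\|^2+C\|g^\perp\|_\cL^2+C\|\nabla_xg^\perp\|_\cL^2+C\|\nabla_xg\|_\cL\|S\|_{\cL'} .\label{macro}
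\end{align}
Both \eqref{micro} and \eqref{macro} also apply to $\pa_x^\alpha g$. For small $\eta_0>0$ set
\[
\mathcal A_{-1}=\sum_{|\alpha|\le N}\|\pa_x^\alpha g\|^2-\eta_0\rho\sum_{|\alpha|\le N-1}(\mathsf K\pa_x^\alpha g,\pa_x^\alpha g),\qquad
\mathcal B_{-1}=\sum_{|\alpha|\le N}\|\pa_x^\alpha g\|_\cL^2 .
\]
Then $0\le\mathcal A_{-1}\lesssim\|g\|_X^2$. With Poincar\'e's inequality for $g^\parallel$, we obtain
\[
\frac{\dd}{\dd t}\mathcal A_{-1}+c\rho\mathcal B_{-1}\le C\rho\mathcal R .
\]

\emph{Step 2: weights and velocity derivatives.} For $0\le k\le N$, let $\mathcal A_k$ and $\mathcal B_k$ be the parts of $\|g\|_X^2$ and $\|g\|_Y^2$ with $|\beta|=k$. Apply $\pa^\alpha_\beta$ to \eqref{linear} and pair the result with $\rho^{|\beta|}W_{\alpha\beta}g_{\alpha\beta}$.

By Proposition \ref{wcoer}, the term containing $L\pa^\alpha_\beta g$ is at least $c\rho\|g_{\alpha\beta}\|_\cL^2-C\rho\mathcal B_{-1}$. By Proposition \ref{master} and \eqref{mono}, the commutator $[\pa_\beta,L]$ contributes at most
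\[
C\rho\sum_{\beta'<\beta}\|g_{\alpha\beta'}\|_\cL\|g_{\alpha\beta}\|_\cL .
\]
The transport commutator is $\sum_j\beta_j\pa^{\alpha+e_j}_{\beta-e_j}g$, where $e_j$ is the $j$th unit multi-index. By \eqref{weights}, $W_{\alpha\beta}\lesssim\jb v^\kappa W_{\alpha+e_j,\beta-e_j}$. One power of $\rho$ is left over, so by \eqref{H1} this commutator contributes at most
\[
C\rho\sum_{j:\,\beta_j\ge1}\|g_{\alpha+e_j,\beta-e_j}\|_\cL\|g_{\alpha\beta}\|_\cL .
\]
Young's inequality now gives
\[
\frac{\dd}{\dd t}\mathcal A_k+c\rho\mathcal B_k\le C\rho\Big(\sum_{-1\le j<k}\mathcal B_j+\mathcal R\Big)\qquad(-1\le k\le N),
\]
the case $k=-1$ being Step 1. For small $\eta>0$, the functional $\mathcal H=\sum_k\eta^{k+1}\mathcal A_k\sim\|g\|_X^2$ therefore satisfies
\[
\frac{\dd}{\dd t}\mathcal H+c\rho\|g\|_Y^2\le C\rho\|S\|_{Y'}^2 .
\]
Integrate in time.
\end{proof}

\subsection{Global well-posedness}

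\begin{proof}[Proof of Theorem \ref{main}]
Let $g_0=\rho^{-1/2}f_0$. Condition \eqref{cons} says that $\int\PP g_0\dd x=0$.

\emph{Existence.} The difference $\Gamma(g)-\Gamma(h)$ is a sum of forms of degrees $2$ and $3$ in which one argument is $g-h$ and the others are $g$ or $h$. So, by Proposition \ref{nonlin}, for every sufficiently small $\vartheta>0$,
\begin{equation}\label{contr}
C_1\Big(\rho\int_0^\infty\|\Gamma(g)-\Gamma(h)\|_{Y'}^2\dd t\Big)^{1/2}\le\frac12\|g-h\|_\XX\qquad\text{if }\|g\|_\XX,\|h\|_\XX\le\vartheta\rho^4 .
\end{equation}
By \eqref{equiv}, $\|g_0\|_X^2\lesssim\delta_*\rho^8$. Choose $\delta_*$ so that $4C_1\|g_0\|_X\le\vartheta\rho^4$.

By truncating, mollifying and subtracting the mean of the projection, choose $g_0^n\in\cS$ with
\[
\int\PP g_0^n\dd x=0,\qquad\|g_0^n-g_0\|_X\le2^{-n}\|g_0\|_X .
\]
Let $g^0=0$. Using Lemma \ref{solv}, let $g^{n+1}$ solve \eqref{linear} with source $S=\Gamma(g^n)$ and datum $g_0^{n+1}$. Recall that $\PP\Gamma(g^n)=0$. Proposition \ref{apriori} and \eqref{contr} give, by induction,
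\[
\|g^n\|_\XX\le4C_1\|g_0\|_X,\qquad
\|g^{n+1}-g^n\|_\XX\le2^{1-n}C_1\|g_0\|_X+\tfrac12\|g^n-g^{n-1}\|_\XX\quad(n\ge1).
\]
So $g^n$ converges in $\XX$ to some $g\in C([0,\infty);X)$ with $\|g\|_\XX\le4C_1\|g_0\|_X$. Since $X\subset H^N\subset C_b^4$, Lemma \ref{point} allows us to pass to the limit pointwise, and $g$ is a classical solution of \eqref{eqg}. Estimate \eqref{mainest} follows from \eqref{equiv}.

\emph{Uniqueness.} Let $h\in L^\infty_{\rm loc}([0,\infty);H^N)$ be another solution of \eqref{eqg} with datum $g_0$. Its collision terms lie in $L^\infty_{\rm loc}L^2$, so $t\mapsto h(t,x+tv,v)$ is locally Lipschitz in $L^2$. Hence the $L^2$ energy identity holds for $g-h$, and $h$ is continuous in $H^4$ by interpolation.

Suppose that $g(t_0)=h(t_0)$. By \eqref{equiv} and continuity, $\|g\|_{H^4}+\|h\|_{H^4}\le C\vartheta$ for a short time after $t_0$. Use Proposition \ref{coer}, which extends to $H^N$ by density. Use also Proposition \ref{master} with $W=1$ and $g_i=g-h$. On that time interval they give
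\[
\frac{\dd}{\dd t}\|g-h\|^2+(c-C\vartheta)\rho\|g-h\|_\cL^2\le C\rho\|g-h\|^2 .
\]
If $\vartheta$ was chosen small enough, then $g=h$ there. By continuity, $g=h$ for all $t\ge0$.

\emph{Non-negativity.} The function $u=q(\mu^{1/2}+g)$ belongs to $C_b([0,\infty);H^N)$ and is a $C^1$ solution of \eqref{equ} with $u(0)\ge0$. It tends to $0$ as $|v|\to\infty$, uniformly in $x$ and on bounded time intervals. By Lemma \ref{point}, there is $M$ such that
\[
|\mathcal G(u+\eta)-\mathcal G(u)|\le M\eta\qquad\text{for all constants }0\le\eta\le1 .
\]
Fix $t_1>0$. Let $\eta(t)=\eta(0)e^{(\rho M+1)t}$, with $\eta(0)>0$ so small that $\eta(t_1)\le1$. Then $U=u+\eta(t)$ is positive at $t=0$ and for large $|v|$, and
\[
(\pa_t+T)U\ge\rho\,\mathcal G(U)+\eta\qquad(0\le t\le t_1).
\]
Suppose that $U$ vanishes somewhere, and consider a zero at the first such time. There $\pa_tU\le0$ and $\nabla_xU=0$. The loss term of $\mathcal G(U)$ vanishes at this point and the gain term is non-negative, so $\mathcal G(U)\ge0$. This contradicts the last inequality. Thus $U>0$ on $[0,t_1]$, and letting $\eta(0)\to0$ gives $F=\rho\mu^{1/2}u\ge0$.
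\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{point}]
Assume that the three $C^2$ norms are at most $1$. For fixed $v,v_*$, the expression $\D(a_*b(c'+c'_*))$ is a function of $v'-v$ which is bounded in $C^2$ and vanishes at $0$. The average of $v'-v$ over the azimuth has length $y^2/R$. By Taylor's formula, the azimuthal average of the expression is $O\big((1+R^{-1})\min\{1,y\}^2\big)$. Moreover,
\[
(1+R^{-1})\int B\min\{1,y\}^2\dd\sigma\lesssim(1+R^{-1})R^\gamma\min\{R^2,R^{2s}\}\lesssim1+R^\gamma .
\]
The right side is integrable against $|w_*|\dd v_*$, uniformly in $v$. This proves that the limit exists and satisfies the stated bound.

Take $v-v_*$ as the variable of integration. Then dominated convergence gives continuity and the Leibniz rule. Formula \eqref{weak} holds for each truncated kernel by the symmetry $\dagger$, and it passes to the limit.
\end{proof}

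\begin{proof}[Proof of Lemma \ref{solv}]
Here constants may depend on $\rho$ and on the number of derivatives. Let
\[
Z_j=\mu^{-1/2}\pa_{v_j}\mu^{1/2}=\pa_{v_j}-v_j/2 .
\]
We have $\mu^{1/2}\cC(a,b,c)=\int B\,\D\big((\mu^{1/2}a)_*(\mu^{1/2}b)(c'+c'_*)\big)\dd\sigma\dd v_*$. By translation invariance,
\[
Z_j\cC(a,b,c)=\cC(Z_ja,b,c)+\cC(a,Z_jb,c)+\cC(a,b,\pa_{v_j}c).
\]
Also $Z_j(mg)=mZ_jg+(\pa_{v_j}m)g$ and $\pa_{v_j}(\mu^{1/2}mg)=\mu^{1/2}Z_j(mg)$. In $L$, the unknown enters the third slot only in the combination $\mu^{1/2}mg$. Hence $[Z^\beta,L]g$ is a sum of forms of degree $1$ applied to $Z^{\beta'}g$, $\beta'<\beta$. Furthermore, $[Z_j,T]=\pa_{x_j}$.

For $k\in\mathbb N$ and small $\eta=\eta_k>0$, define
\[
(g,h)_k=\sum_{|\alpha|+|\beta|\le k}\eta^{|\beta|}\,(\pa_x^\alpha Z^\beta g,\pa_x^\alpha Z^\beta h).
\]
By Propositions \ref{coer} and \ref{master} with $W=1$, the commutators with $L$ are absorbed by the dissipation of the terms with smaller $|\beta|$. This leaves
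\[
((T+\rho L)g,g)_k\ge-C_k(g,g)_k\qquad(g\in\cS).
\]

Consider the products of the trigonometric basis of $L^2(\T^3)$ with the Hermite functions $Z^\iota\mu^{1/2}$, $\iota\in\mathbb N^3$. They are orthogonal for all the inner products $(\cdot,\cdot)_k$ at once. The associated norms define the topology of $\cS$, by the Hermite description of $\cS$ \cite[Appendix to V.3]{RS}.

By Gr\"onwall's lemma, the Galerkin approximations of \eqref{linear} in this basis are therefore bounded in $\cS$ on bounded time intervals. So are their time derivatives, since $T+\rho L$ is continuous on $\cS$. Bounded subsets of $\cS$ are relatively compact. The Arzel\`a--Ascoli theorem thus gives a limit in $C([0,\infty);\cS)$. It solves \eqref{linear}, and hence is $C^1$ in time.
\end{proof}

\end{document}
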